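\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Comfort's question on a prescribed group]{A van Douwen-like theorem for powers of countably compact groups that preserves the underlying group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The threshold of a topological group $G$ is the least cardinal $\kappa$ for which $G^\kappa$ is not countably compact. Tomita showed that an infinite Abelian group without non-trivial convergent sequences whose powers below $\kappa$ are countably compact yields some group of threshold $\kappa$, for $\kappa\le\omega$ and, in the torsion case, for $\kappa=\omega_1$. We prove in ZFC that, for groups of cardinality $\cc$, the underlying group can be kept and the hypotheses on torsion and on convergent sequences can be dropped. This holds for $2\le\kappa\le\ft$ and for $\kappa=\cc=\ft^+$. The only exceptions arise for uncountable $\kappa$, and they are the groups that are compact in their $\Z$-adic topology. In particular:

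$a)$ In ZFC, every countably compact Abelian group of cardinality $\cc$ can be retopologized so as to have any given threshold $\kappa\le\omega$.

$b)$ If $\cc\le\omega_2$ or Martin's Axiom holds, the thresholds of the group topologies on an Abelian group of cardinality $\cc$ form one of the sets $\{1\}$, $[1,\omega]$, $[1,\cc]$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{van Douwen's theorem and Comfort's question}

Group topologies are Hausdorff, except possibly the $\Z$-adic topology, whose basic neighborhoods of $0$ are the subgroups $nG$, $n\ge1$. A topological group $G$ has \emph{threshold} $\kappa$ if $\kappa$ is the least cardinal such that $G^\kappa$ is not countably compact. Comfort \cite[Question 477]{Co} asked whether every nonzero cardinal $\kappa\le 2^\cc$ is the threshold of a group.

In 1980, van Douwen \cite{vD} derived the non-productivity of countable compactness in groups from an infinite countably compact Boolean group without non-trivial convergent sequences. Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS} constructed such a group in ZFC. One whose countable power is countably compact appears in \cite{RST}.

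Tomita \cite{To05} gave a consistent positive answer to Comfort's question, and in \cite{To19} he proved the following analogue of van Douwen's theorem. Let $H$ be an infinite Abelian group without non-trivial convergent sequences whose powers below $\kappa$ are countably compact. If $\kappa\le\omega$, or if $\kappa=\omega_1$ and $H$ is torsion, then some group has threshold $\kappa$.

\subsection{Prescribing the algebraic structure}

The group produced in \cite{To19} is free Abelian or of prime exponent, whatever $H$ is. Question 2 of that paper asks whether a torsion group of cardinality $\cc$ can be kept unchanged. Question 3 asks whether, under Martin's Axiom, each Abelian group of cardinality $\cc$ with a countably compact group topology has topologies of all thresholds $\kappa\le\omega$. Dikranjan and Tkachenko \cite{DT} had described these groups under the same axiom.

For torsion-free groups, selective ultrafilters were used to obtain the finite thresholds on a free Abelian group \cite{To19} and the infinite ones on subgroups of $\Q^{(2^\cc)}$ \cite{FT}. A free Abelian group cannot have uncountable threshold \cite{To98}. Recently, Trianon Fraga and Rodrigues \cite{TR} showed in ZFC that each torsion-free Abelian group of cardinality $\cc$ has a countably compact group topology without non-trivial convergent sequences.

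\subsection{A van Douwen-like theorem that keeps the group}

We use the tower, distributivity and dominating numbers $\omega_1\le\ft\le\mathfrak h\le\mathfrak d\le\cc$; see \cite{Bl}. Call a pair of cardinals $(\mu,\kappa)$ \emph{admissible} if $\cc\le\mu=\mu^\omega\le2^\cc$ and one of the following holds:

\smallskip
(I) $2\le\kappa\le\mathfrak h$ and $\mu^{<\kappa}=\mu$;

(II) $\kappa=\mu=\ft^+$.
\smallskip

Since $2^{<\ft}=\cc$, the pair $(\cc,\kappa)$ is admissible for $2\le\kappa\le\ft$, and in particular for $2\le\kappa\le\omega_1$. If $\cc\le\ft^+$, it is admissible whenever $2\le\kappa\le\cc$.

\begin{theorem}\label{main}
Let $G$ be an Abelian group of cardinality $\cc$ and let $(\cc,\kappa)$ be admissible.

$a)$ If $\kappa\le\omega$ and $G$ has a countably compact group topology, then $G$ has a group topology of threshold $\kappa$ without non-trivial convergent sequences.

$b)$ The same conclusion holds for $\kappa>\omega$ if $G$ has a group topology without non-trivial convergent sequences for which $G^\omega$ is countably compact.

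$c)$ Let $\kappa>\omega$, and let $G^\omega$ be countably compact for some group topology on $G$. Then $G$ has a group topology of threshold $\kappa$ if and only if its $\Z$-adic topology is not compact Hausdorff.
\end{theorem}

Thus Questions 2 and 3 of \cite{To19} have positive answers in ZFC. Theorem \ref{general} gives a version for groups of cardinality up to $2^\cc$.

If $|G|=\cc$ and $G^\cc$ is countably compact, then all sequences in $G$ have limits along one free ultrafilter, so all powers of $G$ are countably compact. Hence the threshold of a group of cardinality $\cc$ is at most $\cc$. The discrete topology has threshold $1$. Theorem \ref{main} therefore gives the following.

\begin{corollary}
Suppose that $\cc\le\ft^+$, as happens if $\cc\le\omega_2$ or Martin's Axiom holds. Then the set of thresholds of the group topologies on an Abelian group of cardinality $\cc$ is $\{1\}$ or one of the intervals of cardinals $[1,\omega]$, $[1,\cc]$.
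\end{corollary}

Several ideas in the proof come from earlier work. Ultrafilters concentrated on large parts of finite blocks were introduced in \cite{HMRS}. Deleting bounded relations, building a character by successive approximations and extending it by recursion follows the treatment of one sequence in a torsion-free group in \cite{TR}. The way we keep track of ultrafilters in Proposition \ref{threshold} is adapted from \cite{To19}. The additional ingredients are a notion of independence that applies to many sequences in an arbitrary Abelian group, the use of non-meager P-filters to reach $\ft^+$, and a recursive choice of ultrafilters that replaces the passage to a subgroup.

\section{Families of sequences with independent limits}

From now on groups are Abelian, $(\mu,\kappa)$ is admissible, and filters on $\omega$ contain the cofinite sets. A \emph{character} is a homomorphism into $\T=\mathbb R/\Z$, and $\|\cdot\|$ is the distance to $0$ in $\T$. For $b\in G^\omega$ we write $\lim_\U\chi(b)$ for the $\U$-limit of $(\chi(b(m)))_m$. The cyclic group of order $n$ is $\Z(n)$, and $\Z_p$ is the group of $p$-adic integers.

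A group is \emph{small} if it is generated by fewer than $\kappa$ elements. Subgroups and quotients of small groups are small. Either $\kappa<\mu$ or $\mu$ is regular, so a union of fewer than $\mu$ small groups has cardinality less than $\mu$. If $|G|=\mu$, there are $\mu$ small subgroups of $G^\omega$ which are cofinal, under inclusion, among all its small subgroups.

\subsection{Sparse systems}

The first lemma is the uniform Kronecker lemma of \cite{TR}. We include a short proof.

\begin{lemma}\label{kron}
For $d\ge1$ and $\varepsilon>0$ there is $N$ with the following property. Let $x_1,\dots,x_d$ be elements of a group and let $a_1,\dots,a_d\in\T$. Suppose that $\sum k_jx_j=0$ implies $\sum k_ja_j=0$ whenever $k\in\Z^d$ and $\sum|k_j|\le N$. Then some character $\psi$ satisfies $\|\psi(x_j)-a_j\|<\varepsilon$ for all $j$.
\end{lemma}

\begin{proof}
Take a smooth $f\ge0$ on $\T^d$, supported in the open $\varepsilon$-ball, with $\hat f\ge0$ and $\hat f(0)=1$. The convolution square of a symmetric bump function will do. Choose $N$ so that the sum of the $\hat f(k)$ with $\sum|k_j|>N$ is less than $1$. Integration over the compact group of all characters gives
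\[
\int f\big((\psi(x_j)-a_j)_j\big)\,d\psi=\sum_{k:\ \sum k_jx_j=0}\hat f(k)e^{-2\pi i k\cdot a}.
\]
The right side has positive real part, so the integrand is not identically zero.
\end{proof}

A \emph{scale} is a sequence of positive integers with $M_{n+1}\ge(n+2)!\,M_n$. Fix a scale $M$ such that $M_n$ satisfies Lemma \ref{kron} for $\varepsilon=2^{-n}$ and all $d\le n^2$.

For a finite subset $E$ of a group, $[E]_N$ denotes the set of sums of at most $N$ elements of $E\cup-E$. Subgroups of finitely generated Abelian groups are undistorted. Thus for each subgroup $H\le\langle E\rangle$ there is a finite $E'\subseteq H$ with
\begin{equation}\label{undist}
H\cap[E]_N\subseteq[E']_N\quad\text{for all }N.
\end{equation}

\begin{notation}
An infinite $Z\subseteq\omega$ \emph{decides} a finite $F\subseteq G^\omega$ if each $b\in\langle F\rangle$ is either eventually constant on $Z$ or finite-to-one on $Z$. In the latter case $b$ is \emph{moving}. Applying \eqref{undist} to the non-moving elements, we get a finite $E(F,Z)\subseteq G$ such that
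\begin{equation}\label{const}
b(m)\in[E(F,Z)]_N\quad\text{if $b\in[F]_N$ is not moving and $m\in Z$.}
\end{equation}
The \emph{position} of $m\in Z$ is $|Z\cap m|$.

A \emph{system} is a finite family $(F_i,Z_i)_{i\in I}$ in which $Z_i$ decides $F_i$. A \emph{word} of the system assigns a moving $b_{i,m}\in\langle F_i\rangle$ to each member of a nonempty finite set of pairs $(i,m)$ with $m\in Z_i$. Its \emph{value} is $\sum b_{i,m}(m)$. Its \emph{rank} is the largest position of a point $m$ that occurs. Its \emph{length} is the sum of the word lengths of the $b_{i,m}$ with respect to the sets $F_i$.

For finite $E\subseteq G$ and $c\in\omega$, a word of rank $n$ is \emph{$(E,c)$-short} if its length is at most $M_{n+c}$ and its value lies in $[E]_{M_{n+c}}$. The system is \emph{sparse} if, for all $E$ and $c$, the $(E,c)$-short words have bounded rank. With another scale $M'$ in place of $M$, we say \emph{$M'$-sparse}.
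\end{notation}

The following three remarks and the next lemma hold for every scale.

(S1) By \eqref{undist}, it suffices to test sets $E$ inside a countable subgroup that contains the ranges of the members of the $F_i$.

(S2) To prove sparseness, we may compute ranks using any weights that are at least as large as the positions. Indeed, short words remain short.

(S3) A sparse system remains sparse if each $Z_i$ is replaced by an infinite set almost contained in it. For subsets, use the old positions as weights. Now suppose that $r$ points are added. Removing them from an $(E,c)$-short word of large rank lowers the rank by at most $r$. What remains is an $(E',c+r+1)$-short word of the old system, where $E'$ consists of $E$ and the values of the members of the $F_i$ at the new points.

Recall that a filter is \emph{non-meager} if and only if, given infinitely many pairwise disjoint finite sets, it has a member that misses infinitely many of them. It is a \emph{P-filter} if any countably many of its members have a pseudo-intersection in it.

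\begin{lemma}\label{extend}
Let $(F_i,Z_i)_{i\in I}$ be sparse, where $I$ may be empty, and let $Z_i$ belong to a non-meager filter $\F_i$. Given a finite $F\subseteq G^\omega$ and an infinite $A\subseteq\omega$, there are $Z_i'\in\F_i$ and an infinite $A'\subseteq A$ such that the pairs $(F_i,Z'_i)$ and $(F,A')$ together form a sparse system.
\end{lemma}

\begin{proof}
After shrinking $A$, we may assume that it decides $F$. Write a countable group containing all the ranges as an increasing union of finite sets $C_k$. We choose increasing sequences $u_k>k$ and $a_k\in A$. Put
\[
E_k=C_k\cup\{b(a_l):b\in F,\ l<k\},
\]
and let $u_k$ bound the ranks of the $(E_k,k)$-short words of the old system. Obtain $E'_k$ from $E_k$ by adding all $b(m)$ with $b\in F_i$ and $m\in Z_i$ of position at most $u_k$. With $N=M_{u_k+k}$, choose $a_k$ so that $b(a_k)\notin[E_k']_N$ for every moving $b\in[F]_N$.

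Apply non-meagerness to the filters in turn. This gives an infinite $K$ and subsets $Z_i'\in\F_i$ of $Z_i$ with no point whose old position is in $(u_k,u_{k+1}]$ for some $k\in K$. Let $A'=\{a_k:k\in K\}$. Give $a_k$ weight $k$, and use the old positions as the other weights.

Fix $E$, $c$ and $k_0>c$ with $E\subseteq C_{k_0}$. Consider an $(E,c)$-short word of rank $n$. Suppose that its last point in $A'$ is $a_k$ with $k\ge k_0$. If $n\le u_k$, the term at $a_k$ has its value in $[E_k']_{2M_{n+c}}$, against the choice of $a_k$. Otherwise $n>u_{k+1}$, and removing the terms in $A'$ leaves an $(E_{k+1},k+1)$-short word of rank $n$, against the choice of $u_{k+1}$.

So only points $a_k$ with $k<k_0$ occur. If $n\ge k_0$, removing them leaves an $(E_{k_0},k_0)$-short word of rank $n$. In all cases $n\le u_{k_0}$.
\end{proof}

\subsection{Choosing the ultrafilters}

Consider an indexed family $(B_i,\U_i)_{i\in I}$ of subgroups $B_i\le G^\omega$ and ultrafilters $\U_i$. We call it \emph{free} if, for every countable $I'\subseteq I$ and all countable subgroups $B'_i\le B_i$ $(i\in I')$, there are $Z_i\in\U_i$ such that $(F_i,Z_i)_{i\in I''}$ is sparse for all finite $I''\subseteq I'$ and all finite $F_i\subseteq B_i'$.

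We now define \emph{good} families, in which all the $B_i$ are small. The definition depends on the type of $(\mu,\kappa)$.

\smallskip
{\bf Type (I).} Split $\omega$ into nonempty intervals $J_n=[s_n,s_{n+1})$ so that $e_n=n(s_n+1)$ satisfies $e_n/|J_n|\to0$. For $d\le e_n+n|J_n|$, only finitely many subgroups of $\Z^d$ are generated by vectors of $\ell^1$-norm at most $2M_{s_{n+1}+n}$. Choose a scale $M'$ such that the intersection of each of them with any coordinate subgroup is generated by vectors of norm at most $M'_n$.

For infinite $A,K\subseteq\omega$, let $A_n$ be the set of points of $A$ with position in $J_n$, and put
\[
\F(A,K)=\Big\{Z\subseteq\omega:\lim_{n\in K}|Z\cap A_n|/|A_n|=1\Big\}.
\]
This density filter is a P-filter. A family is good if it comes with pairwise distinct weak P-points $\V_i$ and infinite sets $A^i$ such that $(F,A^i)$ is $M'$-sparse for each finite $F\subseteq B_i$, and $\F(A^i,K)\subseteq\U_i$ for each $K\in\V_i$.

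\smallskip
{\bf Type (II).} A family is good if it comes with non-meager P-filters $\F_i\subseteq\U_i$ such that, for finitely many indices $i$ and any finite $F_i\subseteq B_i$, there are $Z_i\in\F_i$ making the system $(F_i,Z_i)$ sparse.

\smallskip
In both cases the witnesses are regarded as part of the family. Thus subfamilies and increasing unions of good families are good.

\begin{proposition}\label{supply}
Good families are free. If a good family has fewer than $\mu$ members and $B\le G^\omega$ is small, then a new member of the form $(B,\U)$ can be added so that the family remains good.
\end{proposition}

\begin{proof}
{\bf Type (I).} By Lemma \ref{extend} and (S3), for each finite $F\subseteq B$ the sets $A$ with $(F,A)$ $M'$-sparse form a dense open subset of $([\omega]^\omega,\subseteq^*)$. Since $|B|<\mathfrak h$, one set $A$ works for all $F$. There are $2^\cc$ weak P-points \cite{Ku}. Take an unused one $\V$, and let $\U$ extend the filter $\bigcup_{K\in\V}\F(A,K)$. This proves the second assertion.

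Countably many distinct weak P-points $\V_i$ form a discrete set, so they have pairwise disjoint members $K_i$. By (S3) and the P-filter property, freeness follows once we find, for finitely many $i$ and given finite $F_i\subseteq B_i$, sets $Z_i\in\F(A^i,K_i)$ forming a sparse system.

Enumerate a countable group containing the ranges of the members of the $F_i$. Fix $i$ and a large $n\in K_i$. Let $E_n$ consist of the first $n$ elements of this group and all $b(m)$ with $b\in F_j$ and $m\in A^j$ of position less than $s_n$, for all the indices $j$. Then $|E_n|\le e_n$.

The free Abelian group on $E_n\sqcup(F_i\times A^i_n)$ maps to $G$ by $x\mapsto x$ and $(b,m)\mapsto b(m)$. Let $\Lambda$ be generated by the elements of the kernel of norm at most $2M_{s_{n+1}+n}$. Let $Q$ be the quotient of $\langle F_i\rangle$ by its non-moving elements, and let $\varphi:\Lambda\to Q^{A^i_n}$ be the natural homomorphism, which ignores the coordinates in $E_n$.

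The subgroup $\Lambda_0$ of elements of $\Lambda$ vanishing on $E_n$ is generated by vectors of norm at most $M_n'$. If $\varphi$ were nonzero on one of these, then by \eqref{const} its moving terms would form a word of rank at least $n$ that is $(E(F_i,A^i),0)$-short for $M'$. This is impossible for large $n$. Hence $\varphi(\Lambda)$ is a quotient of $\Lambda/\Lambda_0\le\Z^{E_n}$, and it is generated by $e_n$ elements.

Let $r$ be the number of primes dividing the order of the torsion subgroup of $Q$. The sum of the free rank and all the $p$-ranks of $\varphi(\Lambda)$ is at most $(r+1)e_n$. For a nonzero subgroup of $Q^{A_n^i}$, this sum drops on passing to the kernel of a suitable coordinate. Use a coordinate with infinite image if there is one, and otherwise a coordinate that is nonzero on some element of prime order. Therefore there is $O_n\subseteq A^i_n$ with $|O_n|\le(r+1)e_n$ such that no nonzero element of $\varphi(\Lambda)$ vanishes on $O_n$.

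Let $Z_i$ be the union of the sets $A_n^i\setminus O_n$ over large $n\in K_i$. Then $Z_i\in\F(A^i,K_i)$. Use the positions in $A^i$ as weights, and suppose that an $(E,c)$-short word has rank in $J_n$, where $n\ge c$ and $E\subseteq E_n$. All its terms with weight in $J_n$ belong to the unique $i$ with $n\in K_i$. The word thus gives an element of $\Lambda$ whose image under $\varphi$ is nonzero and vanishes on $O_n$, a contradiction. So the system is sparse.

\smallskip
{\bf Type (II).} Freeness follows from (S3) and the P-filter property. Suppose that a good family has at most $\ft$ members and that $|B|\le\ft$. For each choice of finitely many $i$, finite $F_i\subseteq B_i$ and finite $F\subseteq B$, the sets $A'$ provided by Lemma \ref{extend} are dense in $[\omega]^\omega$. We need a non-meager P-filter meeting these at most $\ft$ dense families. Any ultrafilter extending it can then be taken as $\U$.

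There is a $\subseteq^*$-decreasing sequence of length $\ft$ meeting all the families, and it generates a P-filter. If $\ft<\mathfrak d$, then $\mathfrak d=\cc$, because $\cc\le\mu=\ft^+$. By Ketonen's theorem \cite{Ke}, every filter generated by fewer than $\cc$ sets then extends to a P-point, and ultrafilters are non-meager.

If $\ft=\mathfrak d$, arrange also that the increasing enumerations of the terms of the sequence form a dominating family. The filter is then non-meager. Indeed, if a set meets almost all of the disjoint finite sets $Y_k$, its $n$-th element is eventually at most $\max\bigcup_{k\le2n}Y_k$.
\end{proof}

\subsection{Characters with prescribed limits}

\begin{notation}\label{base}
We work relative to a subgroup $T$ of $G$. In the \emph{main case}, $T=\{0\}$. In the \emph{torsion case}, needed only in Section \ref{conv}, $T$ is the torsion subgroup of $G$ and carries a precompact group topology. Put $T_n=\{x\in T:n!\,x=0\}$. A character is \emph{tame} if it is continuous on each $T_n$.

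For a pair $(B,\U)$, let $B^0$ be the group of those $b\in B$ that are constant on a member of $\U$ (main case), or for which some $kb$ with $k\ge1$ has this property (torsion case). We only consider pairs with the following property: for each $b\in B^0$ there is $\ell(b)\in G$ such that $b-\ell(b)$ takes values in some $T_n$ on a member of $\U$ and has $\U$-limit $0$ there. In the main case this is automatic. The map $\ell:B^0\to G$ is a homomorphism, and $\lim_\U\chi(b)=\chi(\ell(b))$ for tame $\chi$.
\end{notation}

The tame characters vanishing on $T_n$ separate the points of $G/T_n$. To see this, use the characters of $G/T$ and extensions of the continuous characters of the precompact group $T/T_n$. Hence they are dense among all characters of $G/T_n$, for pointwise convergence.

\begin{lemma}\label{interp}
Let $(B_i,\U_i)_{i\in I}$ be a free family in which $I$ and all $B_i$ are countable. Let $L_i:B_i\to G$ be homomorphisms extending the maps $\ell$, let $\theta_i$ be characters of $B_i$ vanishing on $B_i^0$, and let $0\ne g\in G$. Then there is a tame character $\chi$ of $G$ with $\chi(g)\neq0$ and
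\[
\lim\nolimits_{\U_i}\chi(b)=\chi(L_ib)+\theta_i(b)\qquad(i\in I,\ b\in B_i).
\]
\end{lemma}

\begin{proof}
Assume that $I\subseteq\omega$. Take sets $Z_i\in\U_i$ witnessing freeness, and let $z_i(n)$ be the point of $Z_i$ with position $n$. Let $C$ be a countable subgroup containing $g$, the groups $L_i(B_i)$ and the ranges of the members of the $B_i$. Write $C=\bigcup_jE_j$ and $B_i=\bigcup_jF_{i,j}$ as increasing unions of finite sets, with $g\in E_0$. Put
\[
\Delta_{j,n}=E_j\cup\{b(z_i(l)):i\le j,\ b\in F_{i,j},\ l<n\}.
\]
For fixed $j$ and all large $n$, we have $|\Delta_{j,n}|+\sum_{i\le j}|F_{i,j}|\le n^2$, and also:

\smallskip
$(*)$ if $b_i\in[F_{i,j}]_{M_n}$ for $i\le j$ and $\sum_{i\le j}b_i(z_i(n))\in[\Delta_{j,n}]_{M_n}+T_n$, then $b_i\in B_i^0$ for all $i\le j$.
\smallskip

Indeed, take such a relation, multiply it by $n!$ in the torsion case, and estimate its non-moving terms by \eqref{const}. If some $b_i\notin B^0_i$, the moving terms form an $(E',1)$-short word of rank $n$, where $E'=E_j\cup\bigcup_{i\le j}E(F_{i,j},Z_i)$. Sparseness excludes this for large $n$.

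Choose $n_0\ge3$ and a nondecreasing unbounded function $j(n)$ such that both properties hold for $j=j(n)$ and $n\ge n_0$.

Give the compact dual group of $B_i$ an invariant metric, and let $\Theta_i$ be the annihilator of $B_i^0$. Let $\Sigma_i$ be the set of characters whose distance to $0$ equals their distance to $\Theta_i$. It is closed, it meets every coset of $\Theta_i$, and $\Sigma_i\cap\Theta_i=\{0\}$.

Start with a tame $\chi_{n_0-1}$ such that $\|\chi_{n_0-1}(g)\|\ge1/3$. At stage $n$, for $i\le j=j(n)$, choose $\tau_{i,n}\in\Theta_i$ so that the character
\[
\sigma_{i,n}(b)=\chi_{n-1}\big(b(z_i(n))-L_ib\big)-\theta_i(b)+\tau_{i,n}(b)
\]
belongs to $\Sigma_i$. By $(*)$, Lemma \ref{kron} applies in $G/T_n$. Together with the density of the tame characters, it gives a tame $\psi_n$ vanishing on $T_n$ such that
\[
\|\psi_n(x)\|<2^{-n},\qquad \|\psi_n(b(z_i(n)))-\tau_{i,n}(b)\|<2^{-n}
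\]
for $x\in\Delta_{j,n}$, $i\le j$ and $b\in F_{i,j}$. Set $\chi_n=\chi_{n-1}+\psi_n$.

The sequence $\chi_n$ converges pointwise on $C$ and is eventually constant on each $T_k$. Extend its limit from $C+T$ to a character $\chi$ of $G$. Then $\chi$ is tame and $\|\chi(g)\|\ge\frac13-\frac14$.

Put $\delta_{i,m}(b)=\chi(b(m)-L_ib)-\theta_i(b)$. The estimates show that $\delta_{i,z_i(n)}-\sigma_{i,n}\to0$ pointwise. So the $\U_i$-limit of $(\delta_{i,m})_m$ lies in $\Sigma_i$. It lies in $\Theta_i$ because $\chi$ is tame. Hence it is $0$, as required.
\end{proof}

\section{Topologies without non-trivial convergent sequences}

\subsection{Accumulation points}\label{constr}

Say that a group $Y$ \emph{absorbs} a pair $(B,\U)$ if $\ell$ extends to a homomorphism $B\to G$ and $B/B^0$ embeds in $Y$.

Let $G=\{g_\alpha:\alpha<\mu\}$. Suppose that $G$ contains a subgroup $G_0\supseteq T$ and a copy of $Y^{(\mu)}$ meeting $G_0$ trivially. Let $(B_\alpha,\U_\alpha)_{\alpha<\mu}$ be a free family of pairs absorbed by $Y$, with each $B_\alpha$ small. We define a continuous increasing chain $(G_\alpha)_{\alpha\le\mu}$ of subgroups.

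Given $G_\alpha$, choose an extension $\ell_\alpha:B_\alpha\to G$ of $\ell$. Let $G'_\alpha$ be generated by $G_\alpha$, $g_\alpha$, $\ell_\alpha(B_\alpha)$ and the ranges of the members of $B_\alpha$. Inductively $|G'_\alpha/G_0|<\mu$, so some summand of $Y^{(\mu)}$ meets $G'_\alpha$ trivially. Take a homomorphism $\iota_\alpha$ of $B_\alpha$ into this summand with kernel $B^0_\alpha$, and put
\[
L_\alpha=\ell_\alpha+\iota_\alpha,\qquad G_{\alpha+1}=G'_\alpha+L_\alpha(B_\alpha).
\]
Then $G_\mu=G$, and
\begin{equation}\label{fresh}
L_\alpha b\in G'_\alpha\iff b\in B_\alpha^0 .
\end{equation}
For $\beta\le\mu$, let $X_\beta$ be the group of tame characters of $G$ that satisfy
\begin{equation}\label{lim}
\chi(L_\alpha b)=\lim\nolimits_{\U_\alpha}\chi(b)
\end{equation}
for all $\alpha<\beta$ and $b\in B_\alpha$. The next lemma uses only the part of the construction below $\beta$.

\begin{lemma}\label{chars}
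Let $\beta\le\mu$.

$a)$ If $\gamma<\beta$, each member of $X_\gamma$ agrees on $G'_\gamma$ with a member of $X_\beta$.

$b)$ Given a countable $C_0\subseteq G$, there are a countable $I\subseteq\beta$ and countable subgroups $B'_\alpha\le B_\alpha$ $(\alpha\in I)$ such that every tame character satisfying \eqref{lim} on these subgroups agrees on $C_0$ with a member of $X_\beta$.

$c)$ $X_\beta$ separates the points of $G$.
\end{lemma}

\begin{proof}
We begin with $b)$. For $\alpha<\beta$ and $x\in G_{\alpha+1}\setminus G'_\alpha$, fix $b_x\in B_\alpha$ with $x-L_\alpha b_x\in G'_\alpha$. Take a countable subgroup $C\supseteq C_0$ which, together with any such $x$, contains $L_\alpha b_x$ and the range of $b_x$. Let $B'_\alpha$ be generated by the $b_x$ with $x\in C\cap(G_{\alpha+1}\setminus G'_\alpha)$. Only countably many $\alpha$ occur.

Given $\chi$ as in the statement, restrict it to $G_0+C$ and extend it to the groups $G_\alpha+C$ by recursion. At step $\alpha$, first extend it arbitrarily to $G'_\alpha+C$, and then use \eqref{lim} to define it on $L_\alpha(B_\alpha)$. This is legitimate provided that \eqref{lim} already holds whenever $L_\alpha b=y+x$ with $y\in G'_\alpha$ and $x\in C$.

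In that situation $x\in G_{\alpha+1}$. Put $b'=0$ if $x\in G'_\alpha$, and $b'=b_x$ otherwise. By \eqref{fresh}, $b-b'\in B^0_\alpha$. So \eqref{lim} holds for $b-b'$ by tameness, and it holds for $b'$ by hypothesis. At the end, extend arbitrarily from $G_\beta+C$ to $G$.

For $a)$, run the same recursion from $G'_\gamma$ with $C=\{0\}$. Part $c)$ follows from $b)$ and Lemma \ref{interp}.
\end{proof}

Thus $X_\mu$ induces a precompact Hausdorff group topology on $G$, in which each $b\in B_\alpha$ has $\U_\alpha$-limit $L_\alpha b$.

\subsection{Destroying the countable compactness of the $\kappa$-th power}

Here $T=\{0\}$. The larger group $\widetilde G$ in the next statement is needed only in Section \ref{conv}.

\begin{proposition}\label{threshold}
Let $|G|=\mu$ and let $G$ contain $Y^{(\mu)}$, where $Y\neq\{0\}$ absorbs every pair $(B,\U)$ with $B\le G^\omega$ small. Let $G\le\widetilde G$, let $\widetilde B_\alpha\le\widetilde G^\omega$ be small for $\alpha<\mu$, and put $B_\alpha=\widetilde B_\alpha\cap G^\omega$. Then there are ultrafilters $\U_\alpha$ and a precompact group topology on $G$ such that:

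$i)$ the family $(\widetilde B_\alpha,\U_\alpha)_{\alpha<\mu}$ is free;

$ii)$ each $b\in B_\alpha$ has a $\U_\alpha$-limit in $G$, which is nonzero if $b$ is one-to-one;

$iii)$ $G^\kappa$ is not countably compact.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the direct sum of $\kappa$ copies of a cyclic subgroup of $Y$ of infinite or prime order. Then $\Gamma$ is not small. Since $Y^{(\mu)}$ contains $\Gamma^{(\omega)}\oplus Y^{(\mu)}$, we can run the construction of \S\ref{constr} with $G_0=\Gamma^{(\omega)}$. Write $x_n:\Gamma\to G_0$ for the $n$-th injection. We choose the $\U_\alpha$ during the recursion, keeping the family $(\widetilde B_\alpha,\U_\alpha)$ good. Then $i)$ holds, and $ii)$ follows from \eqref{fresh} and \eqref{lim}.

For an ultrafilter $\W$ and $a\in\Gamma$, say that $z\in G$ is the \emph{$\W$-limit of $a$ at stage $\alpha$} if
\[
\chi(z)=\lim\nolimits_\W\chi(x_n(a))\quad\text{for all }\chi\in X_\alpha.
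\]
Such a $z$ is unique. It lies in $G_\alpha$, because all characters vanishing on $G_\alpha$ belong to $X_\alpha$. It remains the limit at later stages. Conversely, by Lemma \ref{chars}$a)$, a limit at a later stage that lies in $G'_\alpha$ is already a limit at stage $\alpha$. In particular, no new limits appear at limit stages.

Call $\W$ \emph{active} at $\alpha$ if some $a\ne0$ has a $\W$-limit at that stage.

\smallskip
{\em Claim.} No ultrafilter is active at $0$, and fewer than $\mu$ are active at any $\alpha<\mu$.

Let $z$ be the $\W$-limit of $a\ne0$ at stage $\alpha$, and take a character $\varphi$ of $\Gamma$ with $\varphi(a)\ne0$. For each $Z\subseteq\omega$, Lemma \ref{chars}$a)$ gives $\chi_Z\in X_\alpha$ such that $\chi_Z\circ x_n$ is $\varphi$ for $n\in Z$ and $0$ otherwise. If $Z\in\W$, then $\chi_Z(z)\neq0$. Every element of $G_0$ is killed by $\chi_Z$ once $Z$ avoids its finite support, so $z\notin G_0$. If $z'$ is a limit along another ultrafilter $\W'$, taking $Z\in\W\setminus\W'$ shows in the same way that $z-z'\notin G_0$. Since $|G_\alpha/G_0|<\mu$, the claim follows.

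\smallskip
Suppose that $\W$ first becomes active at $\alpha+1$. Then some $a_\W\in\Gamma$ has no $\W$-limit at that stage. Otherwise, taking $\W$-limits would embed $\Gamma$ in the small group $G_{\alpha+1}/G'_\alpha$. We fix such an $a_\W$ and ensure that it never acquires a $\W$-limit.

At stage $\alpha$, let $H$ be generated by the ranges of the members of $B_\beta$ for $\beta\le\alpha$, the groups $L_\beta(B_\beta)$ for $\beta<\alpha$, and the elements $x_n(a_\W)$ for active $\W$. Then $|H|<\mu$, and all characters vanishing on $H$ belong to $X_\alpha$.

Applying Proposition \ref{supply} $\mu$ times, extend the current good family by $\mu$ candidates of the form $(\widetilde B_\alpha,\U)$. Consider triples $(\W,b,g)$ with $\W$ active, $b\in B_\alpha$ and $g\in H$. Such a triple \emph{excludes} a candidate $\U$ if $b$ is not constant on a member of $\U$ and
\begin{equation}\label{bad}
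\lim\nolimits_\W\chi(x_n(a_\W))=\chi(g)+\lim\nolimits_\U\chi(b)\quad\text{for all }\chi\in X_\alpha.
\end{equation}

A triple excludes at most one candidate. Suppose that it excludes $\U$ and $\U'$. Then $\lim_\U\chi(b)=\lim_{\U'}\chi(b)$ for all $\chi\in X_\alpha$. Let $L,L':\langle b\rangle\to G$ extend the maps $\ell$ for $\U$ and $\U'$. Take the countable family given by Lemma \ref{chars}$b)$ for the range of $b$, add $(\langle b\rangle,\U)$ and $(\langle b\rangle,\U')$, and apply Lemma \ref{interp} as follows. If $Lb\ne L'b$, take all the $\theta_i$ to be zero and require $\chi(Lb-L'b)\ne0$. If $Lb=L'b$, let the character $\theta$ attached to $\U$ satisfy $\theta(b)\neq0$, and let the others be zero. Either way we obtain a member of $X_\alpha$ for which the two limits differ, a contradiction.

There are fewer than $\mu$ triples. Let $\U_\alpha$ be a candidate that is not excluded, and discard the others.

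Suppose that $\W$ is active at $\alpha$ and that $a_\W$ acquires a $\W$-limit $z$ at stage $\alpha+1$. Then $z\notin G'_\alpha$, so $z=g+L_\alpha b$ with $g\in G'_\alpha$ and $b\notin B_\alpha^0$. By Lemma \ref{chars}$a)$, equation \eqref{bad} holds for $\U_\alpha$. Applying it to the characters vanishing on $H$ gives $g\in H$. So $\U_\alpha$ was excluded, a contradiction.

At the end, for every $\W$, active or not, some sequence $(x_n(a))_n$ has no $\W$-limit in $G$. Hence the $\kappa$ sequences obtained from the generators of $\Gamma$ do not all have limits along one ultrafilter. This proves $iii)$.
\end{proof}

\subsection{The algebraic conditions}

Write $r_0(G)$ for the free rank, $tG$ for the torsion subgroup, $D$ for the maximal divisible subgroup of $G$, and $G[n]=\{x\in G:nx=0\}$. For a prime $p$ put $S_{p,k}=(p^kG)[p]$. The group $G$ is \emph{bounded} if $nG=\{0\}$ for some $n\ge1$.

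We use the following facts from \cite[Chapter VII and \S53]{Fu}. A group $G$ is algebraically compact if homomorphisms into $G$ extend from pure subgroups. This holds if and only if all pure extensions of $G$ by $\Q$ and by $\Q/\Z$ split. For such a group $D=\bigcap_{n\ge1}nG$, and
\begin{equation}\label{ac}
G\cong D\oplus\prod_pR_p ,
\end{equation}
where $R_p$ is the $p$-adic completion of $\Z^{(\beta_p)}\oplus\bigoplus_{n\ge1}\Z(p^n)^{(\alpha_{p,n})}$. Here $\alpha_{p,n}=\dim S_{p,n-1}/S_{p,n}$ and $\beta_p=\dim R_p/(pR_p+tR_p)$.

\begin{theorem}\label{general}
Let $(\mu,\kappa)$ be admissible and let $G$ be an Abelian group of cardinality $\mu$ such that

{\rm(C1)} $G$ is bounded or $r_0(G)=\mu$, and each $S_{p,k}$ is finite or of cardinality $\mu$.

\noindent If $\kappa>\omega$, assume in addition that

{\rm(C2)} $G$ is algebraically compact; $G$ is bounded or $r_0(D)=\mu$; and for each $p$, either some $S_{p,k}$ is finite or $|D[p]|=\mu$.

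\noindent Then $G$ has a group topology of threshold $\kappa$ without non-trivial convergent sequences.
\end{theorem}

\begin{proof}
We find a group $Y$ as in Proposition \ref{threshold}. Let $k_p$ be the least $k$ with $S_{p,k}$ finite, or $\infty$ if there is none. For any pair $(B,\U)$, the group $B/B^0$ embeds in $G^*/G$, where $G^*=G^\omega/\U$ contains $G$ as a pure subgroup. If $G$ is bounded, so is $G^*/G$.

If $k=k_p$ is finite, then $G^*/G$ has no element of order $p^{k+1}$. Indeed, by purity such an element has a representative $y\in G^*[p^{k+1}]$. Then $p^ky$ lies in the ultrapower of the finite group $S_{p,k}$, and hence in $G$.

\smallskip
{\bf Case 1} $[\kappa\le\omega]$. A small $B$ is finitely generated, and so is $B^0$. Evaluation at a suitable $m\in\omega$ therefore extends $\ell$. Let $Y$ be the direct sum of countably many copies of each finite cyclic group $\Z(p^k)$ with $1\le k\le k_p$, and of $\Z$ if $G$ is unbounded. The finitely generated group $B/B^0$ embeds in $Y$.

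To embed $Y^{(\mu)}$ in $G$, choose recursively in $G[p]$ an independent set that contains $\mu$ separate elements from each infinite $S_{p,k}$. Their $p^k$-th roots are independent. If $G$ is unbounded, add $\mu$ independent elements of infinite order.

\smallskip
{\bf Case 2} $[\kappa>\omega]$. Algebraic compactness gives a retraction $G^*\to G$, so $\ell$ extends. Let
\[
Y=\Q^{(\mu)}\oplus\bigoplus_{k_p=\infty}\Z(p^\infty)^{(\mu)}\oplus\prod_{k_p<\infty}\Z(p^{k_p})^{(\mu)},
\]
omitting $\Q^{(\mu)}$ if $G$ is bounded. By (C2), the first two summands embed in $D$. If $0<k_p<\infty$, then $D[p]$ is finite and $|S_{p,k_p-1}|=\mu$, so $R_p$ contains $\Z(p^{k_p})^{(\mu)}$. Thus $Y$ embeds in $G$ by \eqref{ac}, and $Y^{(\mu)}$ embeds in $Y$.

Let $B$ be small. For $k_p<\infty$, the $p$-component of $B/B^0$ is bounded and pure, hence a direct summand, and it embeds in $\Z(p^{k_p})^{(\mu)}$. The quotient of $B/B^0$ by the sum of these components embeds in the divisible part of $Y$. The projections and the quotient map together embed $B/B^0$ in $Y$.

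\smallskip
Now apply Proposition \ref{threshold} with $\widetilde G=G$ and a cofinal family of small subgroups of $G^\omega$. By $ii)$, all powers below $\kappa$ are countably compact and no one-to-one sequence converges to $0$. By $iii)$, the threshold is $\kappa$.
\end{proof}

Countably compact groups are precompact. An infinite one has cardinality at least $\cc$, and an unbounded Abelian one has free rank at least $\cc$; see \cite{DS,DT}. The first part of the next lemma extends the obstruction found in \cite{To98}.

\begin{lemma}\label{forced}
Suppose that $G^\omega$ is countably compact.

$a)$ $G$ is algebraically compact, and $D$ is countably compact.

$b)$ Every open set containing $D[p]$ contains some $S_{p,k}$.

$c)$ If $D=\{0\}$, every neighborhood of $0$ contains some $nG$ with $n\ge1$.
\end{lemma}

\begin{proof}
Splitting a pure extension of $G$ by a countable group amounts to solving a countable system of linear equations that is finitely solvable in $G$. The solution sets of its finite subsystems are closed in $G^\omega$, so they have a common point. Hence $G$ is algebraically compact.

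Suppose that, for each $m\ge1$, almost all terms of a sequence $(x_k)$ lie in $mG$. Choose $y_{m,k}$ with $my_{m,k}=x_k$ for all large $k$. An accumulation point of $((y_{m,k})_m)_k$ in $G^\omega$ yields an accumulation point of $(x_k)$ in $\bigcap_mmG=D$.

In particular $D$ is countably compact. If $b)$ failed for an open set $O$, apply this observation to $x_k\in S_{p,k}\setminus O$. If $c)$ failed for an open neighborhood $O$, apply it to $x_k\in k!\,G\setminus O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts $a)$ and $b)$]
If $G$ is countably compact, so is $S_{p,k}=p^k(G[p^{k+1}])$. Thus (C1) holds with $\mu=\cc$, and $a)$ follows from Theorem \ref{general}.

For $b)$ we check (C2) using Lemma \ref{forced}. If $G$ is unbounded and $D=\{0\}$, any nonzero elements $x_k\in k!\,G$ converge to $0$, which is excluded. So if $G$ is unbounded, $D$ is a nonzero divisible countably compact group, and $r_0(D)=\cc$.

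The group $D[p]$ is finite or of cardinality $\cc$. Suppose that it is finite and that all $S_{p,k}$ are infinite. Choose distinct $x_k\in S_{p,k}$. Every neighborhood of the finite set $D[p]$ contains almost all of them, so a subsequence converges. This is excluded as well.
\end{proof}

\begin{example}
The following groups have, in ZFC, group topologies of threshold $\kappa$ without non-trivial convergent sequences:

$a)$ every infinite torsion-free Abelian group of cardinality $\mu=\mu^\omega\le2^\cc$, for $2\le\kappa\le\omega$;

$b)$ the abstract groups $\mathbb R$ and $\T$, for $2\le\kappa\le\ft$, and for $\kappa=\cc$ if $\cc=\ft^+$;

$c)$ the groups $\Q^{(2^\cc)}$ and $\Z(n)^{(2^\cc)}$, $n\ge2$, for $2\le\kappa\le\mathfrak h$.
\end{example}

\begin{proof}
Each case satisfies the hypotheses of Theorem \ref{general}.
\end{proof}

\section{Topologies with convergent sequences}\label{conv}

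We now prove Theorem \ref{main}$c)$. Throughout this section $\mu=\cc$, $\kappa>\omega$, and $G$ is a topological group of cardinality $\cc$ with $G^\omega$ countably compact. We keep the notation of \eqref{ac}. By Lemma \ref{forced}, either $D=\{0\}$ or $r_0(D)=\cc$, and each $D[p]$ is finite or of cardinality $\cc$.

\begin{lemma}\label{inv}
$a)$ If $D[p]$ is finite and $\alpha_{p,n}$ is infinite, then $\alpha_{p,m}=\cc$ for some $m\ge n$.

$b)$ If $D=\{0\}$ and $\beta_p<\cc$, then $\beta_p$ is finite and $\alpha_{p,n}=0$ for almost all $n$.
\end{lemma}

\begin{proof}
$a)$ Suppose that $\alpha_{p,m}<\cc$ for all $m\ge n$, and put $S=S_{p,n-1}$. For $k\ge n$, the closure of $S_{p,k}$ in the countably compact group $S$ has index less than $\cc$. So it has finite index and is open. By Lemma \ref{forced}$b)$ and regularity, these closures intersect in the finite group $D[p]$. Thus $\{0\}$ is a $G_\delta$ in $S$, which makes $S$ first countable and hence metrizable. Its countably compact subgroup $S_{p,n}$ is then closed, and so has finite index. This contradicts the assumption on $\alpha_{p,n}$.

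$b)$ By Lemma \ref{forced}$c)$, all continuous characters of $G$ have finite order. Let $X$ be the discrete group of those of $p$-power order, and let $K$ be its compact dual. The members of $X$ vanish on the $p$-divisible group $\prod_{q\ne p}R_q$. They separate the points of $R_p$, since characters of order prime to $p$ vanish there. So the continuous evaluation map $G\to K$ identifies $R_p$ with a dense countably compact subgroup of $K$. Such a subgroup maps onto every metrizable quotient of $K$.

Suppose that all the groups $(p^kX)[p]$ are infinite. Then $X$ contains $\bigoplus_n\Z(p^n)$, so $R_p$ maps onto $\Pi=\prod_n\Z(p^n)$. As $|\Pi/(p\Pi+t\Pi)|=\cc$, we get $\beta_p=\cc$, a contradiction.

Hence $(p^kX)[p]$ is finite for some $k$. The dual $p^kK$ of $p^kX$ is then a metrizable, finitely generated $\Z_p$-module, and $p^kR_p=p^kK$. So $\dim p^kR_p/p^{k+1}R_p=\beta_p+\sum_{n>k}\alpha_{p,n}$ is finite.
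\end{proof}

Call a group \emph{elementary} if it is finite, or is some $\Z_p$, or has cardinality $\cc$ and satisfies (C1) and (C2).

\begin{lemma}\label{prod}
There is a countable product $P=\prod_jP_j$ of elementary groups such that $tP\cong tG$, and such that $P\cong G$ if $D=\{0\}$.
\end{lemma}

\begin{proof}
Let $\Pi_p=\prod_n\Z(p^n)^{(\alpha_{p,n})}$. This $p$-adically complete group has the same invariants $\alpha_{p,n}$ as $R_p$, so $t\Pi_p\cong tR_p$. Its invariant $\beta$ is $0$ if it is bounded, and $\cc$ otherwise.

Suppose that $D[p]$ is finite. By Lemma \ref{inv}$a)$, we can split the positive integers into finite intervals on each of which either all $\alpha_{p,n}$ are finite or the last one is $\cc$. This writes $\Pi_p$ as a countable product of bounded elementary groups.

If $D=\{0\}$, Lemma \ref{inv}$b)$ and a comparison of invariants give $R_p\cong\Pi_p\times\Z_p^j$, where $j=\omega$ if $\beta_p=\cc$ and $j=\beta_p$ otherwise. Take the product over $p$.

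If $D\neq\{0\}$, let $D_p$ be the $p$-component of $D$. Use $(\Q^{(\cc)}\oplus D_p)\times\Pi_p$ when $D[p]$ is finite, and the elementary group $\Q^{(\cc)}\oplus D_p\oplus R_p$ otherwise. The product over $p$ has torsion subgroup isomorphic to $tG$.
\end{proof}

\begin{proposition}\label{joint}
Let $H$ be a group of cardinality $\cc$ satisfying {\rm(C1)} and {\rm(C2)}. There are precompact group topologies on the abstract groups $G$ and $H$ such that $(G\times H)^\gamma$ is countably compact for all $\gamma<\kappa$ and $H^\kappa$ is not countably compact.
\end{proposition}

\begin{proof}
Take $P$ from Lemma \ref{prod} and an isomorphism $\varphi:tG\to tP$. Let $\widetilde G=H\oplus P\oplus G$. For $b\in G^\omega$ and $m,n\in\omega$, define $b_{m,n}\in P^\omega$ by
\[
b_{m,n}(k)=\begin{cases}\varphi(b(k)-b(m))&\text{if }b(k)-b(m)\in G[n!],\\0&\text{otherwise.}\end{cases}
\]
Since $\kappa$ is uncountable, there is a cofinal family $(\widetilde B_\alpha)_{\alpha<\cc}$ of small subgroups of $\widetilde G^\omega$ closed under the maps $b\mapsto b_{m,n}$ and under the projections onto $H$, $P$, $G$ and each $P_j$.

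Apply Proposition \ref{threshold} to $H\le\widetilde G$, with the group $Y$ from the proof of Theorem \ref{general}. We obtain a topology on $H$ and a free family $(\widetilde B_\alpha,\U_\alpha)$. It remains to topologize $G$ so that every small set of sequences in $G\times H$ converges along some $\U_\alpha$.

Give the finite factors $P_j$ and the factors $\Z_p$ their compact topologies. To each other factor apply \S\ref{constr} in the main case, with $G_0=\{0\}$, the group $Y$ from the proof of Theorem \ref{general}, and the free family $(\widetilde B_\alpha\cap P_j^\omega,\U_\alpha)$. In the product topology $P$ is precompact, and each member of $\widetilde B_\alpha\cap P^\omega$ has a $\U_\alpha$-limit. If $D=\{0\}$, then $G\cong P$ and we are done.

Let $D\neq\{0\}$. We use the torsion case of Notation \ref{base}, with the topology on $T=tG$ carried over by $\varphi$. Put $B_\alpha=\widetilde B_\alpha\cap G^\omega$. If $b\in B_\alpha^0$, there are $m$ and $n$ such that $b-b(m)$ takes values in $T_n$ on a member of $\U_\alpha$. The $\U_\alpha$-limit of $b_{m,n}$ exists and lies in the closed subgroup $P[n!]$. So $\ell(b)$ exists.

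The quotient $B_\alpha/B_\alpha^0$ is torsion-free. Hence it embeds in $\Q^{(\cc)}$, and $B^0_\alpha$ is pure in $B_\alpha$, so that $\ell$ extends by algebraic compactness. Since $r_0(D)=\cc$, we can apply \S\ref{constr} with $G_0=T$ and $Y=\Q^{(\cc)}$. In the resulting topology each member of $B_\alpha$ has a $\U_\alpha$-limit, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$c)$]
Suppose first that the $\Z$-adic topology of $G$ is compact Hausdorff. Then $D=\{0\}$. By Lemma \ref{forced}$c)$, any group topology with countably compact $\omega$-th power is coarser than the $\Z$-adic topology, and hence equal to it. So no group topology on $G$ has uncountable threshold.

Now suppose that it is not compact Hausdorff. Then $D\neq\{0\}$, or some $\alpha_{p,n}$ equals $\cc$, or some $\beta_p$ equals $\cc$. Indeed, otherwise Lemma \ref{inv} makes each $R_p$ a finitely generated $\Z_p$-module, and the $\Z$-adic topology of $G\cong\prod_pR_p$ is its compact product topology.

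In the first two cases $G\cong G\times H$, with $H=\Q^{(\cc)}$ or $H=\Z(p^n)^{(\cc)}$. Proposition \ref{joint} then gives the required topology.

In the third case $G\cong G\times\Z_p^\omega$. Apply Proposition \ref{joint} with $H=\Z(p)^{(\cc)}$. Embed the precompact group $H$ in a compact power $\Z(p)^I$, and let $\widetilde H$ be its preimage in $\Z_p^I$. The map $\widetilde H\to H$ is perfect, so $(G\times\widetilde H)^\gamma$ is countably compact for all $\gamma<\kappa$.

Choose a regular cardinal $\lambda$ with $\kappa\le\lambda\le\cc$. Build a continuous chain of length $\lambda$ of subgroups of $\widetilde H$ of cardinality $\cc$, starting with one that maps onto $H$. Given a term $H_\xi$, take a cofinal family of $\cc$ small subgroups of $(G\times H_\xi)^\omega$. For each of them, choose an ultrafilter along which all its members converge in $G\times\widetilde H$, and put the second coordinates of the limits into $H_{\xi+1}$.

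Let $H'$ be the union of the chain. Then $(G\times H')^\gamma$ is countably compact for $\gamma<\kappa$. Since $H'$ maps continuously onto $H$, the threshold of $G\times H'$ is $\kappa$.

By Lemma \ref{forced}, $H'$ is algebraically compact. It is torsion-free and $\bigcap_np^nH'=\{0\}$, so by \eqref{ac} it is the $p$-adic completion of some $\Z^{(\beta)}$. It maps onto $H$, so $\beta=\cc$. Thus $H'\cong\Z_p^\omega$ and $G\times H'\cong G$.
\end{proof}

\begin{example}
In ZFC, the thresholds of the group topologies on $\Z_p$ are exactly $1,2,\dots,\omega$.
\end{example}

\begin{proof}
Apply Theorem \ref{main}$a)$ and the first paragraph of the preceding proof.
\end{proof}

\section{Questions and Remarks}

For groups of cardinality $\cc$, Theorem \ref{main} covers every possible threshold when $\cc\le\ft^+$. We have not obtained the whole range when $\cc>\ft^+$. In Type (II) of Proposition \ref{supply}, each earlier pair contributes dense sets that a single tower has to meet. The argument therefore stops after $\ft^+$ steps, while the construction needs at least $\cc$ steps.

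\begin{question}
Does Theorem \ref{main} hold for $\kappa=\ft^+$ when $\cc>\ft^+$?
\end{question}

For groups larger than $\cc$, Theorem \ref{general} gives only sufficient conditions.

\begin{question}
Let $2\le\kappa\le\omega$, and let $G$ be an infinite Abelian topological group, of any cardinality, whose powers below $\kappa$ are countably compact. Must $G$ have a group topology of threshold $\kappa$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Co} W. W. Comfort, \emph{Problems on topological groups and other homogeneous spaces}, in: Open Problems in Topology, North-Holland, 1990, 311--347.

\bibitem{DS} D. Dikranjan and D. Shakhmatov, \emph{Algebraic structure of pseudocompact groups}, Mem. Amer. Math. Soc. 133 (1998), no. 633.

\bibitem{DT} D. Dikranjan and M. Tkachenko, \emph{Algebraic structure of small countably compact Abelian groups}, Forum Math. 15 (2003), 811--837.

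\bibitem{vD} E. K. van Douwen, \emph{The product of two countably compact topological groups}, Trans. Amer. Math. Soc. 262 (1980), 417--427.

\bibitem{Fu} L. Fuchs, \emph{Infinite Abelian Groups}, Vol. I, Academic Press, 1970.

\bibitem{FT} J. L. J. Fuentes-Magui\~na and A. H. Tomita, \emph{Comfort's question on powers in $\Q^{(2^\cc)}$ and a Wallace semigroup whose cube is countably compact}, arXiv:2210.08688.

\bibitem{HMRS} M. Hru\v s\'ak, J. van Mill, U. A. Ramos-Garc\'ia and S. Shelah, \emph{Countably compact groups without non-trivial convergent sequences}, Trans. Amer. Math. Soc. 374 (2021), 1277--1296.

\bibitem{Ke} J. Ketonen, \emph{On the existence of P-points in the Stone--\v Cech compactification of integers}, Fund. Math. 92 (1976), 91--94.

\bibitem{Ku} K. Kunen, \emph{Weak P-points in $\mathbb N^*$}, in: Topology, Colloq. Math. Soc. J\'anos Bolyai 23, North-Holland, 1980, 741--749.

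\bibitem{RST} V. O. Rodrigues, P. J. Szeptycki and A. H. Tomita, \emph{Countable compactness in powers of topological groups and Ramsey theoretic variations of compactness}, arXiv:2608.08943.

\bibitem{To98} A. H. Tomita, \emph{The existence of initially $\omega_1$-compact group topologies on free Abelian groups is independent of ZFC}, Comment. Math. Univ. Carolin. 39 (1998), 401--413.

\bibitem{To05} A. H. Tomita, \emph{A solution to Comfort's question on the countable compactness of powers of a topological group}, Fund. Math. 186 (2005), 1--24.

\bibitem{To19} A. H. Tomita, \emph{A van Douwen-like ZFC theorem for small powers of countably compact groups without non-trivial convergent sequences}, arXiv:1909.03357.

\bibitem{TR} J. Trianon Fraga and V. O. Rodrigues, \emph{The Wallace problem and countably compact torsion-free Abelian groups in ZFC}, arXiv:2608.17317.

\end{thebibliography}

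\end{document}
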